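\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{question}{Question}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\emptyset{\varnothing}
\def\vol{\operatorname{vol}}
\def\area{\operatorname{area}}
\def\dev{\operatorname{dev}}
\def\diag{\operatorname{diag}}
\def\HFhat{\widehat{\operatorname{HF}}}
\def\HFKhat{\widehat{\operatorname{HFK}}}

\title{Finitely many definite L-space knots in each genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that only finitely many knots of genus $g$ and signature $\pm 2g$ admit a surgery to an L-space. This applies in particular to the genus $g$ knots which are algebraically concordant to the torus knot $T(2,2g+1)$. We bound the stretch factor and the volume of the possible hyperbolic exceptions explicitly, by proving an effective version of a fixed point estimate of Aougab, Futer and Taylor.
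\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and statement of result}
In every genus $g\geq 2$, Misev~\cite{Mis} found infinitely many fibred, hyperbolic, strongly quasipositive knots with the Seifert form of the torus knot $T(2,2g+1)$. Misev and Spano~\cite{MS} proved that these knots, unlike the torus knot, have no L-space surgeries. Their proof is a computation with the monodromies of that particular family.

We prove that the choice of family plays no role: the genus and the signature already rule out L-space surgeries, up to finitely many exceptions. Call a knot $K\subset S^3$ of genus $g$ {\em definite} if its signature is $\pm 2g$. A genus $g$ knot which is algebraically concordant to $T(2,2g+1)$ is definite. If $K$ is fibred and hyperbolic, let $\lambda(K)$ be the stretch factor of its monodromy.

\begin{theorem} \label{thm:main}
For every integer $g\geq 1$, the following hold.
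\begin{enumerate}
\item Only finitely many definite knots of genus $g$ admit a nontrivial Dehn surgery to an L-space. In particular, only finitely many genus $g$ knots algebraically concordant to $T(2,2g+1)$ do.
\item Each of these finitely many knots $K$ is either a torus knot, or a fibred hyperbolic knot with
\[ \lambda(K)\leq (200g)^{180g} \quad\text{and}\quad \vol(S^3\setminus K)\leq 3400\,g^2\log(200g). \]
\end{enumerate}
\end{theorem}

The main theorem of~\cite{MS} follows on discarding finitely many members of Misev's family. We obtain Theorem~\ref{thm:main} from a statement about all definite fibred knots. Floer homology is taken with coefficients in $\Z/2$ throughout, and for a knot of genus $g$ we put
\[ r(K)=\dim\HFKhat(S^3,K;g-1). \]

\begin{theorem} \label{thm:botany}
For all $g,r\geq 1$, there are only finitely many definite fibred knots $K$ of genus $g$ with $r(K)\leq r$. The hyperbolic ones satisfy
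\[ \log\lambda(K)\leq 180\,g\log\big(100\,g\,(r+1)\big). \]
\end{theorem}

Misev's knots show that the bound on $r(K)$ is needed. So is definiteness, since infinitely many fibred knots can have the same knot Floer homology~\cite{HW}.

The explicit constants come from a result on surface homeomorphisms. A simple closed curve is {\em essential} if it is not homotopic into a point, a puncture or the boundary. A homeomorphism $f$ is {\em strongly irreducible} if the geometric intersection number $\iota(\gamma,f(\gamma))$ is positive for every essential curve $\gamma$.

\begin{theorem} \label{thm:effective}
Let $\Sigma$ be a closed oriented surface with finitely many points removed, $\chi(\Sigma)<0$, and let $f\colon\Sigma\to\Sigma$ be a strongly irreducible, orientation preserving pseudo-Anosov map with stretch factor $\lambda$ and $F$ fixed points. Then
\[ \log\lambda\leq 90\,|\chi(\Sigma)|\,\log\big(50\,|\chi(\Sigma)|\,(F+2)\big). \]
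\end{theorem}

In the rest of this section we compare these statements with earlier work and give two applications. Section~\ref{sec:tools} shows that definiteness forces strong irreducibility and prepares the flat geometry needed to count fixed points. The three theorems are proved in Section~\ref{sec:proof}.

\subsection{L-spaces, definiteness and fixed points}
An {\em L-space} is a rational homology sphere $M$ with $\dim\HFhat(M)=|H_1(M,\Z)|$. We call a knot an {\em L-space knot} if a nontrivial surgery on it, of either sign, is an L-space. It is conjectured that there are only finitely many L-space knots of each genus; see~\cite{HW}. In genus one there are only the trefoils, by Ghiggini~\cite{Ghi}, and in genus two only $T(2,\pm5)$, by Farber, Reinoso and Wang~\cite{FRW}. So Theorem~\ref{thm:main}, which settles the definite case of the conjecture, is of interest for $g\geq 3$. Schmalian and Sivek~\cite{SS} recently proved finiteness for hyperbolic L-space knots of given genus whose invariant foliations have only even prong numbers. They show that the Alexander polynomial of such a knot has a root off the unit circle, so none of those knots is definite.

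The use of fixed points in this subject goes back to Baldwin, Hu and Sivek~\cite{BHuS}, and was developed by Ni~\cite{Ni2} and by Ghiggini and Spano~\cite{GS}. The result closest to ours is the following.

\begin{theorem}[Aougab, Futer, Taylor~\cite{AFT}] \label{thm:AFT}
For $f$ as in Theorem~\ref{thm:effective}, the numbers $\log\lambda$ and $\log\max(F,1)$ agree up to additive and multiplicative errors which depend only on $\Sigma$.
\end{theorem}

These authors deduce a coarse volume bound, in terms of knot Floer homology, for fibred knots whose monodromy is assumed to be strongly irreducible. Their proof uses subsurface projections and distance formulas and gives no explicit constants. They point out that an effective version would reduce a question of Wright on fixed point free maps to an explicit finite search on each surface. Theorem~\ref{thm:effective} is such a version of their lower bound on $F$; the upper bound is classical. Our proof borrows their observation that crossings of a singularity-free saddle connection with its image produce fixed points (Lemma~\ref{lem:edge}), and replaces the coarse geometry by an area argument. For the finiteness statements alone, Theorem~\ref{thm:AFT} could be used instead of Theorem~\ref{thm:effective}. The new points there are that strong irreducibility can be read off from the signature, and the treatment of satellites.

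Definite knots arise naturally from the cyclic branched covers $\Sigma_n(K)$. Boileau, Boyer and Gordon~\cite{BBG} proved that a fibred strongly quasipositive knot is definite as soon as $\Sigma_n(K)$ is an L-space for some $n\geq 2$. For L-space knots they showed that $n\geq 3$ forces $g\leq 2$. The first part of the next corollary includes the remaining case $n=2$.

\begin{corollary} \label{cor:applications}
Fix $g\geq 1$.
\begin{enumerate}
\item There are only finitely many L-space knots $K$ of genus $g$ such that $\Sigma_n(K)$ is an L-space for some $n\geq 2$.
\item Only finitely many knots have both the same bigraded knot Floer homology and the same reduced Khovanov homology over $\Z/2$ as $T(2,2g+1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $K$ is fibred of genus $g$, with $r(K)\leq 1$ and $|\tau(K)|=g$, by \cite{OzSz0,OzSz1,Ghi,Ni1}. Hence $K$ or its mirror is strongly quasipositive~\cite{He}. In the second case the reduced Khovanov homology has dimension $2g+1=\det K$, so $\Sigma_2(K)$ is an L-space~\cite{OzSz2}. Thus $K$ is definite by~\cite{BBG}, and Theorem~\ref{thm:botany} applies.
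\end{proof}

We do not determine the exceptions in Theorem~\ref{thm:main}, and we have not tried to optimise the constants.

\begin{question}
Is every definite L-space knot a torus knot?
\end{question}

\section{Monodromies, fixed points and flat rectangles} \label{sec:tools}

\subsection{The monodromy of a definite fibred knot}
Let $K$ be a fibred knot with fibre $S$ and monodromy $\phi$, and let $h$ be the action of $\phi$ on $H_1(S,\Z)$. A dot denotes the algebraic intersection number.

\begin{lemma} \label{lem:definite}
If $K$ is definite, then
\begin{equation} \label{eq:moving}
x\cdot hx\neq 0\quad\text{for all nonzero } x\in H_1(S,\Z).
\end{equation}
\end{lemma}

\begin{proof}
With suitable orientation conventions, the Seifert form $V$ satisfies $V(hx,z)=V(z,x)$ and $V(z,x)-V(x,z)=z\cdot x$. Put $y=hx-x$. Then $V(y,z)=z\cdot x$ for all $z$. If $x\neq 0$, this shows that $y\neq 0$, because the intersection form is nondegenerate. Taking $z=y$ gives $hx\cdot x=V(y,y)$, which is nonzero since $V+V^T$ is definite.
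\end{proof}

\begin{lemma} \label{lem:irreducible}
Assume \eqref{eq:moving}, and let $c\subset S$ be an essential curve with $\iota(c,\phi(c))=0$. Then $c$ is separating and $\phi(c)$ is isotopic to $c$.
\end{lemma}

\begin{proof}
We have $[c]\cdot h[c]=0$, so $[c]=0$. Hence $c$ bounds a subsurface $Y$ of positive genus which misses $\partial S$. Isotope $\phi$ so that $c\cap\phi(c)=\emptyset$. As neither $Y$ nor $\phi(Y)$ meets $\partial S$, they are disjoint or nested. If they were disjoint, a nonzero class in $H_1(Y,\Z)\subset H_1(S,\Z)$ would violate~\eqref{eq:moving}. So they are nested. They have the same genus, and therefore the region between their boundaries is an annulus.
\end{proof}

Put $\phi$ in Nielsen--Thurston form and cut $S$ along the canonical reduction system. We call the components {\em pieces}, and regard their interiors as punctured surfaces. Under assumption~\eqref{eq:moving}, Lemma~\ref{lem:irreducible} says that every reducing curve is separating and invariant, so that every piece is invariant. Moreover, {\em $\phi$ is strongly irreducible on every pseudo-Anosov piece}. Indeed, an essential curve of the piece which is disjoint from its image cobounds an annulus with it in $S$. This annulus lies in the piece, since each component of the complement of the piece has positive genus or contains $\partial S$. But a pseudo-Anosov map preserves no essential curve.

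\subsection{Floer homology and fixed points}
We use three results from Floer theory.

\begin{theorem}[Ni~\cite{Ni2}; see also Ghiggini, Spano~\cite{GS}] \label{thm:Ni}
The monodromy of a nontrivial fibred knot $K$ is freely isotopic to a diffeomorphism with at most $r(K)-1$ fixed points.
\end{theorem}

The fixed points in the interiors of the invariant pseudo-Anosov pieces lie in distinct essential Nielsen classes~\cite{JG}. So there are at most $r(K)-1$ of them.

\begin{theorem}[\cite{OzSz1,OzSz3,Ghi,Ni1}, {\cite[Corollary~9]{HW}}] \label{thm:Lspace}
A nontrivial L-space knot $K$ is fibred and has $r(K)=1$. Its Alexander polynomial, normalised to be a polynomial with constant term $1$, is congruent to $1-t$ modulo $t^2$.
\end{theorem}

\begin{theorem}[Hanselman, Rasmussen, Watson~\cite{HRW}] \label{thm:HRW}
If a satellite knot is an L-space knot, then so are its companion and the knot obtained by applying its pattern to the unknot.
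\end{theorem}

\subsection{The flat structure} \label{sec:flat}
For the rest of this section, let $f\colon\Sigma\to\Sigma$ be as in Theorem~\ref{thm:effective}. Let $P$ be the set of punctures and singularities of the invariant foliations. Put
\[ \Sigma^\circ=\Sigma\setminus P,\qquad n=|\chi(\Sigma^\circ)|,\qquad \ell=2(F+2). \]
By the Euler--Poincar\'e formula, $P$ is nonempty and there are at most $2|\chi(\Sigma)|$ singularities in $\Sigma$. Hence $n\leq 3|\chi(\Sigma)|$. A triangulation with vertex set $P$ has $2n$ triangles and $3n$ edges.

The foliations are the horizontal and vertical foliations of a flat metric of area one, in which $f$ divides widths by $\lambda$ and multiplies heights by $\lambda$. No leaf is closed or joins two points of $P$; in particular, leaf segments are embedded. For $t\in\R$, the {\em $t$-metric} is obtained by multiplying widths by $e^t$ and heights by $e^{-t}$. We speak of $t$-widths, $t$-heights and $t$-squares. Areas do not depend on $t$, and all rectangles have horizontal and vertical sides.

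Let $\dev$ be the developing map from the universal cover of $\Sigma^\circ$ to $\R^2$. In the coordinates given by $\dev$, deck transformations are affine with linear part $\pm 1$, and lifts of $f$ are affine with linear part $\pm\diag(\lambda^{-1},\lambda)$. Call a subset of the cover {\em convex} if $\dev$ maps it homeomorphically onto a convex set. We will often use the following fact.
\begin{equation} \label{eq:convex}
\text{If two convex sets meet, then $\dev$ is injective on their union.}
\end{equation}
It holds because the two inverse branches of $\dev$ agree at one point of their common domain, which is connected. An {\em empty rectangle} is a convex set which develops onto an open rectangle. Its boundary, in the metric completion, may contain points lying over $P$.

By Gu\'eritaud~\cite[Proposition~2.1]{Gu}, for every $t$ the surface has a decomposition with vertex set $P$ into Euclidean triangles and quadrilaterals, each of which lifts to a polygon inscribed in an empty $t$-square. Cutting the quadrilaterals along diagonals, we obtain a triangulation $T_t$. Every lift of an edge of $T_t$ is a diagonal of an empty rectangle.

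Finally, recall that a closed curve transverse to one of the foliations minimises the transverse measure in its free homotopy class in $\Sigma$ (see~\cite[Expos\'e~5]{FLP}). It is therefore not homotopic into a point or a puncture.

\subsection{Cylinders, rectangles and edges}
In the next three lemmas we assume $\lambda\geq 3$.

\begin{lemma} \label{lem:cylinder}
In any $t$-metric, the height of an embedded open flat cylinder $C\subset\Sigma^\circ$, measured perpendicularly to its core, is at most $F+1$ times its circumference.
\end{lemma}

\begin{proof}
The core of $C$ is transverse to the foliations, hence essential, so $f(C)$ meets $C$. Lift $C$ to a strip $\tilde C$, and choose a lift $\tilde f$ such that $\tilde f(\tilde C)$ meets $\tilde C$. The stabiliser of $\tilde C$ is generated by a translation $\delta$, with vector $w=(w_1,w_2)$ in the coordinates of the $t$-metric. Here $w_1w_2\neq 0$. The strip $\dev(\tilde C)$ consists of the points $z$ for which $\det(w,z)$ lies in a certain open interval of length $\area(C)$.

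Let $G$ be the linear part of $\tilde f$. For $j\in\Z$, the affine map of the plane corresponding to $\tilde f\delta^j$ has the unique fixed point
\[ z_j=z_0+j\,(1-G)^{-1}Gw. \]
Since $G=\pm\diag(\lambda^{-1},\lambda)$, the numbers $\det(w,z_j)$ form an arithmetic progression whose step has absolute value
\[ |w_1w_2|\Big(\frac{\lambda+1}{\lambda-1}\Big)^{\pm1}. \]
This is positive and at most $2|w_1w_2|\leq|w|^2$. If $z_j=\dev(p)$ with $p\in\tilde C$, then $\tilde f\delta^j(p)=p$, by \eqref{eq:convex} applied to $\tilde C$ and $\tilde f(\tilde C)$. The resulting fixed points of $f$ lie on different closed geodesics of $C$, so at most $F$ terms of the progression lie in the interval. Hence $\area(C)\leq(F+1)|w|^2$.
\end{proof}

The passage from a large immersed disc to a long cylinder in the next proof is familiar from Masur and Smillie~\cite{MaSm}. Multiplicities of rectangles are also controlled, coarsely, in~\cite{AFT}.

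\begin{lemma} \label{lem:rectangle}
The projection of an empty rectangle to $\Sigma^\circ$ is at most $\ell^2$-to-one. In particular, an empty $t$-square has side at most $\ell$.
\end{lemma}

\begin{proof}
Choose $t$ such that the rectangle $R$ is a $t$-square, of side $s$, and identify $R$ with $\dev(R)$. Suppose that a nontrivial deck transformation $\delta$ sends $z\in R$ to $z+w\in R$. Its linear part is $+1$, since otherwise it would fix the midpoint of these two points, by~\eqref{eq:convex}. Again by~\eqref{eq:convex}, any two points of $R$ which differ by $w$ have the same projection.

We claim that $|w|>s/(F+2)$. We may assume $|w|<s$. The chords of the inscribed disc of $R$ which are parallel to $w$ and longer than $w$ fill a band of width $\sqrt{s^2-|w|^2}$. They project to parallel closed geodesics of length at most $|w|$. The maximal cylinder containing these has height at least $\sqrt{s^2-|w|^2}$. By Lemma~\ref{lem:cylinder}, $s^2\leq(1+(F+1)^2)|w|^2$, and the claim follows.

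Now cut $R$ into $\ell^2$ squares of side $s/\ell$. Each has diameter less than $s/(F+2)$, so it projects injectively. This proves the first statement. The second follows because $\Sigma$ has area one.
\end{proof}

The next proof follows the Fundamental Lemma of~\cite{AFT}.

\begin{lemma} \label{lem:edge}
An edge $a$ of $T_0$ meets $f(a)$ in at most $F\ell^2$ points of $\Sigma^\circ$.
\end{lemma}

\begin{proof}
Fix a lift $b'$ of $f(a)$. The points to be counted correspond to the lifts $b$ of $a$ which cross $b'$. Given such a $b$, let $R$ and $R'$ be the empty rectangles with diagonals $b$ and $b'$, and let $I\times J$ and $I'\times J'$ be the closures of their developed images. We first show that
\begin{equation} \label{eq:Markov}
I'\subset\operatorname{int}I\quad\text{and}\quad J\subset\operatorname{int}J'.
\end{equation}
No end of $b$ lies in the interior of $I'\times J'$, as $R'$ is empty. None lies on its boundary either: every side contains an end of $b'$, the two segments have no common end, and no leaf joins two points of $P$. Likewise, no end of $b'$ lies in $I\times J$.

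Put the crossing at the origin. After a reflection, $b$ runs from $-\alpha(1,m)$ to $\beta(1,m)$ and $b'$ runs from $-\alpha'(1,m')$ to $\beta'(1,m')$, where $\alpha,\beta,\alpha',\beta',m$ are positive and $m'=\lambda^2m$. If $\beta\leq\beta'$, the end $\beta(1,m)$ lies in $I'\times J'$. So $\beta'<\beta$. If now $m'\beta'\leq m\beta$, the end $\beta'(1,m')$ lies in $I\times J$. So $m\beta<m'\beta'$. The same argument applies to the other two ends, which proves~\eqref{eq:Markov}.

Let $\tilde f$ be the lift of $f$ with $\tilde f(b)=b'$. Its affine map sends $I\times J$ onto $I'\times J'$, acting separately on the two factors. By~\eqref{eq:Markov} it has a fixed point in the interior of $I'\times J$. By~\eqref{eq:convex}, $\tilde f$ fixes a point of $R'$. Different lifts $b$ give different lifts $\tilde f$, and these have no fixed point in common. By Lemma~\ref{lem:rectangle}, at most $F\ell^2$ points of $R'$ lie over fixed points of $f$.
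\end{proof}

\subsection{Two lemmas on curves}
The following lemmas will be used to produce a curve which is disjoint from its image.

\begin{lemma} \label{lem:essential}
Let $u,v\subset\Sigma^\circ$ be a compact horizontal and a compact vertical segment with at least three common points. Then every neighbourhood of $u\cup v$ contains a simple closed curve which is essential in $\Sigma$.
\end{lemma}

\begin{proof}
Orient $u$ and $v$. Two of the intersection points have the same sign. The subarcs of $u$ and $v$ between them form a loop which becomes transverse to the horizontal foliation when its horizontal part is tilted slightly. So a regular neighbourhood $U$ of $u\cup v$ does not lie in a disc with at most one puncture.

Suppose that $U$ contains no essential simple closed curve. Then $U$ is planar, and each boundary curve of $U$ bounds a disc with at most one puncture, on the side away from $U$. Thus $\Sigma$ is a punctured sphere. It has at least four punctures, since it carries a pseudo-Anosov map. A curve in $U$ which separates two of the punctured discs from the others is essential, a contradiction.
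\end{proof}

\begin{lemma} \label{lem:disjoint}
Let $\gamma,\gamma'\subset\Sigma^\circ$ be simple closed curves which are essential in $\Sigma$. If no edge of $T_0$ meets both, then $\iota(\gamma,\gamma')=0$.
\end{lemma}

\begin{proof}
The trivalent graph dual to $T_0$ is a spine of $\Sigma^\circ$. Each curve is homotopic to a closed path without backtracking in this graph, which uses only edges dual to those met by the curve. The two paths have no common edge. They have no common vertex either, since each would use two of the three half-edges there.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}
We prove the three theorems in reverse order.

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
We may assume $\lambda\geq 3$. With the notation of Section~\ref{sec:flat}, put
\[ k=3n+1,\qquad q=800\,n^2\ell^2,\qquad \rho=\frac{\ell}{q},\qquad t_i=\frac ik\log\lambda\quad(0\leq i\leq k). \]
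We will look at small $t_i$-squares around one well chosen point, and count in two ways how often the horizontal midline of one square meets the vertical midline of the next.

\smallskip
\noindent{\em 1. Good points.} Call $x\in\Sigma^\circ$ {\em $i$-good} if
\begin{itemize}
\item[(a)] $x$ is the centre of a closed $t_i$-square $R_i$ of side $4\rho$, immersed in $\Sigma^\circ$;
\item[(b)] the horizontal sides and the horizontal midline of $R_i$ meet no edge of $T_0$;
\item[(c)] the vertical sides and the vertical midline of $R_i$ meet no edge of $f(T_0)$.
\end{itemize}
We estimate the area of the remaining points, working in the $t_i$-metric. If (a) fails, then $x$ is joined to $P$ by a straight segment of width and height at most $2\rho$. The cone angles at $P$ add up to $2n\pi$, that is, to $4n$ quadrants. So these points have area at most $16n\rho^2$.

If (a) holds and (b) fails, then $x$ is reached from an edge of $T_0$ by moving horizontally by at most $2\rho$, and then vertically by $0$ or $\pm2\rho$. The edge has height at most $\ell e^{-t_i}\leq\ell$, by Lemma~\ref{lem:rectangle}. The points reached from it are thus parametrised, locally isometrically, by subsets of three parallelograms of area at most $4\rho\ell$. Summing over the $3n$ edges gives area at most $36n\rho\ell$. The same bound holds for (c), since the edges of $f(T_0)$ have width at most $\ell e^{t_i}/\lambda\leq\ell$. Altogether, the points which are not $i$-good have area at most
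\[ 16n\rho^2+72n\rho\ell\leq 80n\rho\ell=\frac1{10n}. \]
As $k+1\leq 5n$, the points which are $i$-good for all $i$ have area at least $1/2$.

\smallskip
\noindent{\em 2. The choice of a point.} Subdivide each triangle of $T_{t_i}$ into $q^2$ congruent triangles, similar to it, and call their interiors {\em $i$-cells}. There are $Q=2nq^2$ of them, each of $t_i$-width and $t_i$-height at most $\ell/q=\rho$. Consider all intersections of an $i$-cell with an $(i+1)$-cell, for $0\leq i<k$. There are at most $kQ^2$ of them, so those of area less than $1/(2kQ^2)$ have total area less than $1/2$. We can therefore fix a point $x$ which, for every $i$, is $i$-good and lies in an $i$-cell $c_i$, such that
\begin{equation} \label{eq:area}
\area(c_i\cap c_{i+1})\geq\frac1{2kQ^2}\qquad(0\leq i<k).
\end{equation}
Let $u_i$ and $v_i$ be the horizontal and vertical midlines of the square $R_i$ centred at $x$. From now on lengths refer to the $0$-metric. Then $u_i$ has length $4\rho e^{-t_i}$ and $v_i$ has length $4\rho e^{t_i}$. In particular $v_0\subset v_1\subset\ldots\subset v_k$.

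\smallskip
\noindent{\em 3. A lower bound.} We claim that
\begin{equation} \label{eq:lower}
\#(u_i\cap v_{i+1})\geq\frac{\lambda^{1/k}}{2kQ^2\rho^2}\qquad\text{for all } 0\leq i<k.
\end{equation}
Fix a lift $\tilde c$ of $c_{i+1}$. Its intersection with a lift $\tilde c'$ of $c_i$ has width at most $\rho e^{-t_{i+1}}$ and height at most $\rho e^{t_i}$, hence area at most $\rho^2\lambda^{-1/k}$. By~\eqref{eq:area}, the number of lifts $\tilde c'$ which meet $\tilde c$ is at least the right hand side of~\eqref{eq:lower}.

Take such a lift, and let $\tilde x\in\tilde c$ and $\tilde x'\in\tilde c'$ be the points over $x$. The lift of $R_{i+1}$ centred at $\tilde x$ contains $\tilde c$, and the lift of $R_i$ centred at $\tilde x'$ contains $\tilde c'$. So \eqref{eq:convex} applies to these two squares. The horizontal and vertical distances between their centres are at most
\[ \rho e^{-t_i}+\rho e^{-t_{i+1}}<2\rho e^{-t_i}\quad\text{and}\quad\rho e^{t_i}+\rho e^{t_{i+1}}<2\rho e^{t_{i+1}}, \]
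respectively. Hence the lift of $u_i$ centred at $\tilde x'$ meets the lift of $v_{i+1}$ centred at $\tilde x$. Since $u_i$ and $v_{i+1}$ are embedded, different lifts $\tilde c'$ give different points of $u_i\cap v_{i+1}$. This proves~\eqref{eq:lower}.

\smallskip
\noindent{\em 4. An upper bound.} Let $H_i$ be the set of edges of $T_0$ which meet $v_i$ in more than $F\ell^2$ points. We first observe that
\begin{equation} \label{eq:heavy}
f(a)\cap u_i=\emptyset\qquad\text{for all } a\in H_i.
\end{equation}
Indeed, lift $R_i$ to the universal cover. Each point of $a\cap v_i$ gives a lift of $a$ which meets the lifted square. By (a) and (b), it runs from the left side to the right side. If $f(a)$ met $u_i$, then by (a) and (c) a lift of $f(a)$ would run from the bottom to the top. It would cross more than $F\ell^2$ lifts of $a$, contrary to Lemma~\ref{lem:edge}.

The sets $H_0\subset H_1\subset\ldots\subset H_k$ have at most $3n=k-1$ elements. Hence $H_i=H_{i+1}$ for some $i$. Fix this $i$ and write $H=H_i$. We claim that
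\begin{equation} \label{eq:upper}
\#(u_i\cap v_{i+1})\leq 2\,(3nF\ell^2+1).
\end{equation}
The edges of $T_0$ outside $H$ meet $v_{i+1}$ in at most $3nF\ell^2$ points, none of which lies on $u_i$, by (b). If \eqref{eq:upper} fails, there is thus a compact segment $v\subset v_{i+1}$ which misses these edges and meets $u_i$ at least three times. By (b), the set $u_i\cup v$ misses every edge of $T_0$ outside $H$. By (c) and~\eqref{eq:heavy}, it also misses $f(a)$ for every $a\in H$. Lemma~\ref{lem:essential} provides an essential curve $\gamma\subset\Sigma^\circ$ with the same two properties. Then $\gamma$ meets only edges in $H$, whereas $f^{-1}(\gamma)$ meets no edge in $H$. Lemma~\ref{lem:disjoint} gives $\iota(\gamma,f^{-1}(\gamma))=0$. This contradicts strong irreducibility and proves~\eqref{eq:upper}.

\smallskip
\noindent{\em 5. Conclusion.} We have $Q^2\rho^2=4n^2q^2\ell^2$, $k\leq 4n$ and $3nF\ell^2+1\leq 2n\ell^3$. Comparing \eqref{eq:lower} and \eqref{eq:upper}, we find
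\[ \lambda^{1/k}\leq 4kQ^2\rho^2(3nF\ell^2+1)\leq 128\,n^4q^2\ell^5\leq 10^8n^8\ell^9. \]
Since $n\leq 3|\chi(\Sigma)|$, $\ell=2(F+2)$ and $10^8\cdot3^8\cdot2^9<50^9$, the last term is at most $(50\,|\chi(\Sigma)|\,(F+2))^9$. The theorem follows, because $k\leq 10|\chi(\Sigma)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:botany}]
If $K$ is hyperbolic, its monodromy is represented by a pseudo-Anosov map on the interior of $S$. This map is strongly irreducible by Lemmas~\ref{lem:definite} and~\ref{lem:irreducible}, and it has at most $r-1$ fixed points by Theorem~\ref{thm:Ni}. As $|\chi(S)|<2g$, Theorem~\ref{thm:effective} gives the stated inequality.

To prove finiteness, fix $r$. Let $\mathcal K_g$ be the set of nontrivial fibred knots of genus at most $g$ which satisfy~\eqref{eq:moving}, and whose monodromy has at most $r-1$ fixed points in the interior of each pseudo-Anosov piece. It contains the knots of the theorem, by Lemma~\ref{lem:definite} and the remark after Theorem~\ref{thm:Ni}. We show by induction that $\mathcal K_g$ is finite, starting from $\mathcal K_0=\emptyset$. A similar decomposition of fibred satellites is used in~\cite{BHaS}.

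Let $K\in\mathcal K_g$, let $S_0$ be the piece containing $\partial S$, and let $d_1,\ldots,d_b$ be its other boundary curves, where $0\leq b\leq g$. By Lemma~\ref{lem:irreducible}, they bound disjoint invariant subsurfaces $Y_1,\ldots,Y_b$, each of genus between $1$ and $g-1$. The exterior of $K$ is the union of the mapping tori $X$ of $S_0$ and $E_j$ of $Y_j$. The torus $\partial E_j$ is incompressible in $E_j$, so it bounds a solid torus on its other side in $S^3$. Thus $E_j$ is the exterior of a fibred knot $C_j$ with fibre $Y_j$. Both conditions defining $\mathcal K_g$ pass to $Y_j$, so $C_j$ belongs to the finite set $\mathcal K_{g-1}$.

Suppose that the monodromy is periodic on $S_0$. Then $X$ is Seifert fibred, and $K$ is a torus knot, a cable of $C_1$, or a connected sum of the $C_j$; see~\cite{JS,Bu}. Only finitely many of these knots have genus at most $g$.

Suppose now that the monodromy is pseudo-Anosov on $S_0$. It is strongly irreducible there, so Theorem~\ref{thm:effective} bounds its stretch factor in terms of $g$ and $r$. A given surface carries only finitely many conjugacy classes of pseudo-Anosov maps with bounded stretch factor~\cite[Theorem~14.9]{FM}. Hence there are finitely many possibilities for the hyperbolic manifold $X$, together with the curves $\partial S,d_1,\ldots,d_b$ on its boundary. Fix one of them.

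Let $\mu\subset\partial X$ be the meridian of $K$. If $b=0$, the Dehn filling $X(\mu)$ is $S^3$. If $b>0$, it has compressible boundary, since otherwise the tori $\partial E_j$ would be incompressible in $S^3$. In both cases $X(\mu)$ is not hyperbolic, so Thurston's Dehn filling theorem~\cite{Th} leaves finitely many choices for $\mu$. The longitude of $C_j$ is $d_j$. Its meridian generates the kernel of
\[ H_1(\partial E_j)\longrightarrow H_1(S^3\setminus\operatorname{int}E_j)=H_1(X)/\langle\,\mu,\ d_i : i\neq j\,\rangle, \]
so it is determined up to sign by the choices already made. This leaves finitely many ways to glue the $E_j$ to $X$. So there are finitely many possibilities for the exterior of $K$ with its meridian, and hence for $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be a definite L-space knot of genus $g$. By Theorem~\ref{thm:Lspace}, it is fibred and $r(K)=1$. So part (1) is a case of Theorem~\ref{thm:botany}. If $K$ is hyperbolic, the same theorem gives $\log\lambda(K)\leq 180g\log(200g)$. The volume bound then follows from the inequality $\vol(S^3\setminus K)\leq 3\pi|\chi(S)|\log\lambda(K)$ of Kojima and McShane~\cite{KM}.

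It remains to exclude the case that $K$ is neither hyperbolic nor a torus knot. Its monodromy would then have a reducing curve. As in the previous proof, this curve bounds the fibre $Y$ of a companion $C$, whose genus lies strictly between $0$ and $g$. The surface $S$ meets the companion torus only in the longitude $\partial Y$, so the winding number is one. Therefore
\[ \Delta_K(t)=\Delta_C(t)\,\Delta_{K'}(t), \]
where $K'$ is obtained by applying the pattern to the unknot. Comparing degrees shows that $K'$ is nontrivial. By Theorems~\ref{thm:HRW} and~\ref{thm:Lspace}, all three polynomials are congruent to $1-t$ modulo $t^2$. This is impossible, since the product on the right is then congruent to $1-2t$.
\end{proof}

\end{document}
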